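\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Diameter Bounds for Clique-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_k$ be the least constant such that connected $K_{k+1}$-free graphs with $n$ vertices and minimum degree $\delta$ have diameter at most $c_kn/\delta+O(1)$. Finding $c_k$ is a 1989 problem of Erd\H{o}s, Pach, Pollack and Tuza. We solve it asymptotically: $c_k=3-(\lambda+o(1))/k$, where $\lambda=1.92\ldots$ is the value of an explicit variational problem for closed curves in a triangle. We also prove that, for all $n$, $\delta$ and $k$, the largest diameter is attained by a $k$-colorable graph, which confirms a conjecture of Cambie and Jooken. Finally, we show that the optimal constants for the radius and the mean distance are exactly $c_k/2$ and $c_k/3$.
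\end{abstract}

\section{Introduction}

This paper is about how much the diameter of a graph must shrink when a clique is forbidden. For a connected simple graph we write $n\ge2$ for the number of vertices, $\delta$ for the minimum degree and $D$ for the diameter. For $k\ge2$ put
\[
c_k:=\sup\{(D+1)\delta/n:\ G\text{ is connected and $K_{k+1}$-free}\}.
\]
Thus $D\le c_kn/\delta-1$ for these graphs. Taking every third vertex of a shortest path shows that $c_k\le3$. The coefficient $c_k$ cannot be lowered even if we allow an additive constant depending on $\delta$. Indeed, joining $N$ copies of $G$ in a \emph{chain}, by single edges between the ends of diametral paths, gives diameter at least $N(D+1)-1$.

Erd\H{o}s, Pach, Pollack \& Tuza~\cite{EPPT} proved $c_2=2$ and conjectured values for all larger $k$: namely $3-2/k$ for even $k$, and slightly less for odd $k$. Czabarka, Singgih \& Sz\'ekely~\cite{CSS1} disproved the odd case and proposed $3-2/k$ for all $k$. Recently Chen \& Chen~\cite{CC} disproved this for $k\ge7$, using graphs whose coefficient is $3-2/k+O(k^{-3})$. General upper bounds have needed the stronger hypothesis that $G$ is $k$-colorable. The coefficient is then at most $3-1/(k-1)$ for $k\ge3$~\cite{CSS2}, and at most $3-2/k$ for $k=3,4$~\cite{CDS,CSmS}. We know of no published bound $c_k<3$ for any $k\ge3$. Cambie \& Jooken~\cite{CJ} settled $k=3$ for $\delta=4,5,6$, and conjectured that $K_4$-free and $3$-colorable graphs have the same optimal coefficient for every $\delta\ge4$.

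We find the true asymptotics of $c_k$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be the constant of Definition~\ref{def:tour}. Then
\[
c_k=3-\frac{\lambda+o(1)}{k}\quad\text{as }k\to\infty,\qquad\text{and}\qquad 1.92\le\lambda<1.93.
\]
\end{theorem}

So the term $2/k$, shared by both conjectures and by the counterexamples above, has the wrong coefficient. Our second result is exact, and removes the difference between the two versions of the problem.

\begin{theorem}\label{thm:color}
Let $k\ge2$. For every connected $K_{k+1}$-free graph there is a connected $k$-colorable graph on the same vertices whose minimum degree and diameter are at least as large.
\end{theorem}

In Section~\ref{sec:other} we use these results to find the optimal constants for the radius and the mean distance, and to extend Theorem~\ref{thm:main} to arbitrary forbidden subgraphs.

Our starting point is the plan that Fulek, Mori\'c \& Pritchard~\cite{FMP} used to bound the diameter of a planar graph by its inverse degree. They cut the graph into levels, simplify it by surgery, and solve a shortest-path problem on the level sizes. Here the surgery rebuilds all levels at once, and a sum of inverse degrees in the \emph{complement} controls the level sizes. The shortest-path problem becomes a continuous one as $k$ grows.

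\section{From Cliques to Colorings by Surgery}\label{sec:surgery}

In this section we prove Theorem~\ref{thm:color}. Its case $k=3$ contains the conjecture of Cambie and Jooken. It also transfers the bounds for $k$-colorable graphs quoted above, so that for instance \cite{CSS2} gives:

\begin{corollary}
For $k\ge3$, every connected $K_{k+1}$-free graph has $D\le\bigl(3-\frac1{k-1}\bigr)\frac n\delta-1$.
\end{corollary}

A \emph{layering} of a graph is a partition of its vertices into nonempty \emph{levels} $V_0,\dots,V_\ell$, with $\ell\ge1$, such that each edge lies in a level or joins consecutive levels. Suppose that each vertex of $V_i$ has degree at least $\delta_i$, an integer. Put
\[
a_i=|V_i|,\qquad e_i=a_{i-1}+a_i+a_{i+1}-\delta_i\qquad(a_{-1}=a_{\ell+1}=0).
\]
A vertex \emph{misses} all vertices not adjacent to it, including itself. So a vertex of $V_i$ misses at most $e_i$ vertices of $V_{i-1}\cup V_i\cup V_{i+1}$, and $e_i\ge1$.

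\begin{fact}[Caro~\cite{Caro}, Wei~\cite{Wei}]\label{fact:cw}
Every graph has an independent set of size at least $\sum_v1/(\deg v+1)$.
\end{fact}

If $G$ is $K_{k+1}$-free, applying this to the complement of $G[V_i\cup V_{i+1}]$ gives
\begin{equation}\label{eq:cw}
\frac{a_i}{e_i}+\frac{a_{i+1}}{e_{i+1}}\le k.
\end{equation}

\begin{lemma}[Surgery]\label{lem:surgery}
Let $k\ge2$, and let $G$ be a $K_{k+1}$-free graph with a layering and integers $\delta_i$ as above. Then there is a $k$-colorable graph $G'$ with the same layering, in which each vertex of $V_i$ has degree at least $\delta_i$, and each $G'[V_i\cup V_{i+1}]$ is complete multipartite with at least two parts.
\end{lemma}

Such a $G'$ is connected and has diameter at least $\ell$. Theorem~\ref{thm:color} follows by taking $\delta_i=\delta$ and letting the levels be the distance classes from one end of a diametral path. The lemma can be seen as a layered relative of Erd\H{o}s's degree version of Tur\'an's theorem~\cite{Erdos}.

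\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Write $a_i=(k_i-1)e_i+t_i$, where $k_i=\lceil a_i/e_i\rceil$ and $1\le t_i\le e_i$. By \eqref{eq:cw}, $k_i+k_{i+1}\le k+1$. Call the pair $\{i,i+1\}$ \emph{tight} if equality holds, and let $T(i)$ be the set of $j=i\pm1$ such that $\{i,j\}$ is tight. The main step is to prove
\begin{equation}\label{eq:rem}
t_i+\sum_{j\in T(i)}t_j\le e_i.
\end{equation}

If $X\subseteq V_j$ and $Q$ is a maximal clique of $G[X]$, then each vertex of $X$ is missed by a vertex of $Q$, so $|X|\le|Q|e_j$. In particular a maximal clique $Q$ of $G[V_i]$ has size $k_i+s$ for some $s\ge0$. Let $j\in T(i)$. The common neighbors of $Q$ in $V_j$ have clique number at most $k-k_i-s=k_j-1-s$, so there are at most $(k_j-1-s)e_j$ of them. Hence the vertices of $Q$ together miss at least $t_j+se_j$ vertices of $V_j$. They also miss all of $V_i$, and they miss at most $(k_i+s)e_i$ vertices of the three levels in total. Therefore
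\begin{equation}\label{eq:count}
t_i+\sum_{j\in T}t_j\le e_i+s\Bigl(e_i-\sum_{j\in T}e_j\Bigr)\qquad\text{for every }T\subseteq T(i).
\end{equation}
For a tight pair $\{i,j\}$, apply \eqref{eq:count} at the index with the smaller value of $e$. This gives $t_i+t_j\le\min(e_i,e_j)$, so \eqref{eq:rem} holds whenever $|T(i)|\le1$. Now let $|T(i)|=2$. If $e_i\le e_{i-1}+e_{i+1}$, then \eqref{eq:rem} follows from \eqref{eq:count}. Otherwise
\[
t_{i-1}+t_i+t_{i+1}\le(t_{i-1}+t_i)+(t_i+t_{i+1})\le e_{i-1}+e_{i+1}<e_i.
\]

To build $G'$, split $V_i$ into $k_i-1$ blocks of size $e_i$ and one \emph{remainder} block of size $t_i$. Completely join any two blocks in the same level or in consecutive levels, except for the two remainders of a tight pair. By \eqref{eq:rem}, a vertex of $V_i$ misses at most $e_i$ vertices of $V_{i-1}\cup V_i\cup V_{i+1}$, so its degree is at least $\delta_i$. The graph $G'[V_i\cup V_{i+1}]$ is complete multipartite. It has $k$ parts if the pair is tight, and $k_i+k_{i+1}\in[2,k]$ parts otherwise. We can therefore $k$-color the blocks level by level, giving distinct colors to distinct parts of $G'[V_i\cup V_{i+1}]$.
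\end{proof}

\section{Proof that $c_k=3-(\lambda+o(1))/k$}\label{sec:main}

The proof of Theorem~\ref{thm:main} has the following steps.
\begin{itemize}
\item Up to changing $k$ by one, \eqref{eq:cw} is the only restriction on the level sizes.
\item In a nearly extremal graph, three consecutive level sizes typically sum to about $\delta$. After scaling they give a point in a triangle, which moves slowly as we advance three levels at a time. This leads to the variational problem defining $\lambda$.
\item We convert sequences of level sizes into curves, and curves into sequences.
\item An explicit curve gives $\lambda<1.93$, and a potential function gives $\lambda\ge1.92$.
\end{itemize}

\subsection{Preliminaries}

A \emph{$k$-profile} is a periodic sequence $(a_i)_{i\in\mathbb Z}$ of positive reals whose \emph{excesses} $e_i:=a_{i-1}+a_i+a_{i+1}-1$ are positive and satisfy \eqref{eq:cw} for all $i$. The means over a period satisfy $3\bar a=1+\bar e$. Let $\gamma_k$ be the infimum of $\bar e$ over all $k$-profiles.

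\begin{proposition}\label{prop:profile}
We have $c_k\le3/(1+\gamma_k)\le c_{k+1}$.
\end{proposition}
\begin{proof}
Let $G$ be connected and $K_{k+1}$-free, and let $V_0,\dots,V_D$ be the distance classes from one end of a diametral path. Extend this sequence periodically using disjoint copies of $G$. By \eqref{eq:cw}, the numbers $|V_i|/\delta$ form a $k$-profile. Its mean is $n/((D+1)\delta)$, which gives the first inequality.

Conversely, given a $k$-profile, put $k_i=\lceil a_i/e_i\rceil$. For $1\le i\le N$ let level $i$ consist of $k_i$ independent blocks of size $\lceil\delta a_i/k_i\rceil$. Completely join any two blocks in the same or consecutive levels. This graph is connected, and it is $(k+1)$-colorable because $k_i+k_{i+1}\le k+1$. For $1<i<N$, the degrees in level $i$ are at least $\delta(1+e_i-a_i/k_i)\ge\delta$. To repair the end levels, add $\delta$ \emph{twins} (new vertices with the same neighborhood) of a vertex in level $2$ and of a vertex in level $N-1$. Now $D+1\ge N$ and $n=(\bar a+o(1))N\delta$ as $N,\delta\to\infty$. So $c_{k+1}\ge1/\bar a$.
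\end{proof}

For the first part of Theorem~\ref{thm:main} it therefore suffices to prove $3k\gamma_k\to\lambda$. Every profile satisfies
\begin{equation}\label{eq:step}
a_{i+3}-a_i=e_{i+2}-e_{i+1},
\end{equation}
and we now define the continuous version of \eqref{eq:cw} and \eqref{eq:step}. Index the coordinates of $\mathbb R^3$ by $0,1,2$ modulo $3$. Let $\mathbf 1=(1,1,1)$, let $\Delta=\{x\ge0:x_0+x_1+x_2=1\}$, and let
\[
Ju=(u_2-u_1,\ u_0-u_2,\ u_1-u_0).
\]
Note that $J\mathbf 1=0$. We write $|u|$ for the $\ell_1$-norm.

\begin{definition}\label{def:tour}
A \emph{tour} consists of a Lipschitz curve $x:\mathbb R\to\Delta$ and a bounded measurable function $u:\mathbb R\to[0,\infty)^3$, with a common period, such that almost everywhere
\begin{equation}\label{eq:tour}
x'=Ju\qquad\text{and}\qquad\frac{x_j}{u_j}+\frac{x_{j+1}}{u_{j+1}}\le1\quad(j=0,1,2).
\end{equation}
Here $0/0=0$, and $u_j=0$ is allowed only when $x_j=0$. The \emph{cost} of the tour is the mean of $|u|$ over a period. Let $\lambda$ be the infimum of the costs of all tours.
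\end{definition}

The conditions \eqref{eq:tour} are preserved by shifting the coordinates of $x$ and $u$ cyclically. They are also preserved by swapping two coordinates and reversing time.

\subsection{From Profiles to Tours}

The excesses of a profile may vary wildly, so we average them over long blocks. All implied constants in this subsection are absolute.

\begin{proposition}\label{prop:totour}
We have $\lambda\le(1+O(k^{-1/3}))\,3k\gamma_k$.
\end{proposition}
\begin{proof}
Take a $k$-profile, let $M=\lceil k^{1/3}\rceil$, and let $N$ be a period divisible by $3M$. Put
\[
f_m=e_{3m}+e_{3m+1}+e_{3m+2},\qquad x^m=\frac{(a_{3m},a_{3m+1},a_{3m+2})}{1+e_{3m+1}}\in\Delta.
\]
Choose a residue class of $m$ modulo $M$ on which the $f_m$ sum to at most $N\bar e/M$ per period. Our tour is the polygon through the points $x^m$ with $m$ in this class.

Consider the side from $x^m$ to $x^{m+M}$. For $j=0,1,2$ define
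\[
E_j=\sum_{l=m}^{m+M-1}e_{3l+j},\qquad K_j=\sum_{l=m}^{m+M-1}\frac{a_{3l+j}}{e_{3l+j}},\qquad B=\sum_{l=m}^{m+M}f_l.
\]
Summing \eqref{eq:step} gives $x^{m+M}-x^m=JE+v$, where $|v|=O(f_m+f_{m+M})$. The coordinates of $v$ sum to zero, so $v=JE'$ for some $E'\ge0$ with $|E'|=O(|v|)$. Put $U=E+E'+(B/M)\mathbf 1$. Then $JU=x^{m+M}-x^m$.

Let $a_j^*$ be the least $a_{3l+j}$ with $m\le l<m+M$. By \eqref{eq:step}, every point $x$ of the side has $x_j\le a_j^*+B$. By Cauchy--Schwarz, $E_jK_j\ge M^2a_j^*$. Thus
\[
\frac{x_j}{U_j}\le\frac{a_j^*+B}{E_j+B/M}\le\frac{K_j}{M^2}+M.
\]
By \eqref{eq:cw}, $K_0+K_1$ and $K_1+K_2$ are at most $Mk$, and $K_2+K_0\le(M+1)k$. Define $\tau$ by $1/\tau=(M+1)k/M^2+2M$. If we traverse the side in time $\tau$ with $u=U/\tau$, then \eqref{eq:tour} holds.

The resulting tour has period $N\tau/(3M)$. By our choice of residue class, the sum of $|U|$ over its sides is at most $(1+O(1/M))N\bar e$. Its cost is therefore at most
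\[
(1+O(1/M))\,3\bar e\,(k+k/M+2M^2)=(1+O(k^{-1/3}))\,3k\bar e.\qedhere
\]
\end{proof}

\subsection{From Tours to Profiles}

\begin{proposition}\label{prop:toprofile}
We have $\limsup_{k\to\infty}3k\gamma_k\le\lambda$.
\end{proposition}
\begin{proof}
Take a tour $(x,u)$ with period $T$ and cost $C$, and fix $0<\varepsilon<1$. We first smooth the tour. Put $\alpha_j=x_j/u_j$, and let a tilde denote convolution with a smooth probability density supported near $0$. Then $\tilde x'=J\tilde u$ and $\tilde\alpha_j+\tilde\alpha_{j+1}\le1$. By Cauchy--Schwarz, $\tilde u_j\tilde\alpha_j$ is at least the square of the convolution of $\sqrt{x_j}$. So $\tilde u_j\tilde\alpha_j\ge\tilde x_j-\varepsilon^2$ if the support is small enough. Put
\[
X=(1-\varepsilon^2)\tilde x+\tfrac13\varepsilon^2\mathbf 1,\qquad U=(1-\varepsilon^2)\tilde u+\varepsilon\mathbf 1.
\]
These functions are smooth, periodic and positive. They satisfy $X\in\Delta$, $X'=JU$ and $X_j\le(\tilde\alpha_j+2\varepsilon)U_j$, and the mean of $|U|$ is at most $C+3\varepsilon$.

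For large $k$ let $h=T/\lfloor kT/(1+5\varepsilon)\rfloor$, and define the periodic sequence
\[
a_i=X_i(ih/3)+\tfrac h3U_i(ih/3).
\]
Since $X'_{i+1}-X'_{i-1}=3U_i-|U|$, Taylor expansion at $ih/3$ gives
\[
e_i=\tfrac h3\bigl(X'_{i+1}-X'_{i-1}+|U|\bigr)+O(h^2)=hU_i(ih/3)+O(h^2),
\]
with constants independent of $i$ and $k$. For large $k$ it follows that $e_i>0$ and
\[
\frac{a_i}{e_i}+\frac{a_{i+1}}{e_{i+1}}\le\frac{1+4\varepsilon+O(h)}h\le k.
\]
So we have a $k$-profile, and $3k\bar e\le(1+5\varepsilon)(C+3\varepsilon)+o(1)$. Let $\varepsilon\to0$ and take the infimum over tours.
\end{proof}

Propositions~\ref{prop:profile}, \ref{prop:totour} and~\ref{prop:toprofile} prove that $c_k=3-(\lambda+o(1))/k$. It remains to estimate $\lambda$.

\subsection{A Cheap Tour}

From now on write $x=(p,q,r)$ and $d=p-r$. Along any tour,
\begin{equation}\label{eq:qd}
q'=u_0-u_2,\qquad d'=u_0+u_2-2u_1.
\end{equation}
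There are two simple tours of cost $2$. One stays at the center of $\Delta$ with $u=\frac23\mathbf 1$. The other runs around the boundary, using $u=(1,1,0)$ and its cyclic shifts. They correspond to the graphs of \cite{EPPT} and \cite{CSS1}, respectively. In these terms, Chen and Chen~\cite{CC} modify a bounded number of levels at each corner. We cut off a large part of each corner along an ellipse.

\begin{proposition}
We have $\lambda<1.93$.
\end{proposition}
\begin{proof}
Start at $(\frac12,\frac12,0)$ and use $u=(1,1,0)$ for time $0.2$, arriving at $(0.3,0.7,0)$. Then use $u=(p/0.3,\,q/0.7,\,r/0.3)$. Both choices satisfy the inequalities in \eqref{eq:tour}. Write the time elapsed in the second phase as $0.3\tau$, and let $\omega=\sqrt{13/7}$. Then \eqref{eq:qd} becomes $q_\tau=d$, $d_\tau=1-\omega^2q$, whose solution has
\[
d=0.3\bigl(\cos\omega\tau-\omega^{-1}\sin\omega\tau\bigr),\qquad r=\tfrac3{13}(1-\cos\omega\tau).
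\]
Stop when $d=0$, that is, at $\tau=\theta:=\omega^{-1}\arctan\omega=0.688\ldots$. Until then $p\ge r\ge0$ and $q$ increases, so we stay in $\Delta$. Integrating the equation for $d$ gives $\int_0^\theta q\,\mathrm d\tau=\frac7{13}(\theta+0.3)$. So the integral of $|u|$ over the two phases is
\[
0.4+\int_0^\theta\bigl(1-\tfrac47q\bigr)\,\mathrm d\tau=\frac{9\theta+4}{13}.
\]
Next follow the same path backwards with $p$ and $r$ swapped, which ends at $(0,\frac12,\frac12)$. The three cyclic shifts of the combined path form a tour. Since $\theta<0.69$, its cost is
\[
\frac{9\theta+4}{13(0.2+0.3\theta)}<\frac{10.21}{5.291}<1.93.\qedhere
\]
\end{proof}

\subsection{Computation}

We finish by proving $\lambda\ge1.92$. We use a potential function, as is standard in optimal control; its role is like that of the dual weights in \cite{CSS2,CSmS}. The numerical work reduces to twelve inequalities between rational numbers.

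Let $\Delta^+=\{x\in\Delta:q\ge p\ge r\}$, with coordinates $(q,d)$. For a polynomial $\varphi(q,d)$ with partial derivatives $\varphi_q,\varphi_d$, put
\[
w_0=1-\tfrac12(\varphi_d+\varphi_q),\qquad w_1=1+\varphi_d,\qquad w_2=1-\tfrac12(\varphi_d-\varphi_q).
\]
Call $\varphi$ \emph{good} at a point if there $w_0,w_1,w_2\ge0$ and
\[
\sqrt{qw_1}+\sqrt{pw_0+rw_2}\ge\sqrt{1.92}.
\]

\begin{claim}\label{claim:potential}
Let $\Phi$ be continuous on $\Delta^+$ and vanish where $p=q$ or $p=r$. Suppose there is a finite list of polynomials such that, at each point of $\Delta^+$, one of them equals $\Phi$ and is good. Then $\lambda\ge1.92$.
\end{claim}
\begin{proof}
Extend $\Phi$ to $\Delta$ by $\Phi(\sigma x)=\operatorname{sgn}(\sigma)\Phi(x)$ for permutations $\sigma$ of the coordinates. The extension is continuous and everywhere equals one of finitely many polynomials, so it is Lipschitz. We show that along any tour, $|u|-\frac12\frac{\mathrm d}{\mathrm dt}\Phi(x)\ge1.92$ almost everywhere. Averaging over a period then proves the claim.

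Two Lipschitz functions of $t$ have the same derivative almost everywhere on the set where they agree. Moreover $\sigma Ju=\operatorname{sgn}(\sigma)J\sigma u$. So we may assume that $x\in\Delta^+$, and replace $\Phi$ by a polynomial $\varphi$ that is good at $x$. By \eqref{eq:qd},
\[
|u|-\tfrac12\tfrac{\mathrm d}{\mathrm dt}\varphi=w_0u_0+w_1u_1+w_2u_2.
\]
With $\alpha=q/u_1$, the conditions \eqref{eq:tour} give $p\le(1-\alpha)u_0$ and $r\le(1-\alpha)u_2$. By Cauchy--Schwarz,
\[
\sqrt{1.92}\le\sqrt{\alpha w_1u_1}+\sqrt{(1-\alpha)(w_0u_0+w_2u_2)}\le\sqrt{w_0u_0+w_1u_1+w_2u_2}.\qedhere
\]
\end{proof}

\begin{proposition}
We have $\lambda\ge1.92$.
\end{proposition}
\begin{proof}
Put $z=d^2$ and
\[
g_1=1.32q-0.9+0.9z,\qquad g_2=2.32q-1.74+2.34z,\qquad g_3=6.57q-5.65+10.84z.
\]
Let $\varphi_0=(q-p)(0.08-1.92r)$ and $\varphi_j=d\cdot g_j$ for $j=1,2,3$. We apply Claim~\ref{claim:potential} to
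\[
\Phi=\begin{cases}
\max(0,\varphi_0)&\text{if }q\le0.62,\\
\max(0,\varphi_0,\varphi_1)&\text{if }0.62\le q\le2/3,\\
\max(0,\varphi_1,\varphi_2,\varphi_3)&\text{if }q\ge2/3.
\end{cases}
\]

{\bf Continuity and boundary values.} Writing $q=\frac23+\xi$ and $d=\frac13+\zeta$, we have
\[
\varphi_1-\varphi_0=-1.44\xi^2+0.36\xi\zeta+1.38\zeta^2+0.9\zeta^3.
\]
This is nonnegative when $\xi=0$, so the definitions agree at $q=2/3$. It is also convex in $\zeta$ for $d\ge0$. For $0.62\le q\le2/3$ it is nonpositive both on the line $\xi=1.4\zeta$ and on the side $\zeta=-\xi$ of the triangle. Hence
\begin{equation}\label{eq:cover}
\varphi_1\le\varphi_0\text{ on and above the segment from $(q,d)=(0.62,0.3)$ to $(\tfrac23,\tfrac13)$}.
\end{equation}
When $q=0.62$ and $d\le0.3$ we have $g_1<0$. So the definitions agree at $q=0.62$ too. If $p=q$, then $q\le\frac12$ and $\Phi=0$. If $p=r$, then $d=0$, and $\varphi_0\le0$ for $q\le\frac23$, so again $\Phi=0$.

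It remains to find a good polynomial at each point.

{\bf Case} $\Phi=0$, $q\le0.69$. The zero polynomial is good, because $1+2\sqrt{q(1-q)}\ge1.92$ for $\frac13\le q\le0.69$.

{\bf Case} $\Phi=\varphi_0>0$. Here $r<\frac1{24}$, so $p+2r\le\frac12+\frac32r<\frac9{16}$. For $\varphi_0$ we find
\[
w_0=1.92(1-q),\qquad w_1=1.92(1-p)\ge1.92q,\qquad w_2=1.08-1.92r\ge1.92(1-q).
\]
Thus $qw_1\ge1.92q^2$ and $pw_0+rw_2\ge1.92(1-q)^2$, and $\varphi_0$ is good.

{\bf Remaining case.} Note that $g_1>0$ when $q>0.69$. So either $0.62\le q\le\frac23$ and $\Phi=\varphi_1>\max(0,\varphi_0)$, or $q\ge\frac23$ and $\Phi=\varphi_j$ with $g_j=\max(g_1,g_2,g_3)>0$. By \eqref{eq:cover}, the bound $d\le1-q$, and convexity of the square, the point $(q,z)$ lies between the axis $z=0$ and the broken line through
\[
(0.62,0.09),\quad(\tfrac23,\tfrac19),\quad(0.75,0.0625),\quad(0.9,0.01),\quad(1,0).
\]
In this region, $g_1=g_2$ on the segment from $(0.84,0)$ to $(0.75,0.0625)$, and $g_2=g_3$ on the segment from $(0.92,0)$ to $(0.9,0.01)$. Also $g_1<0$ on the triangle with vertices $(0.62,0)$, $(0.68,0)$, $(0.62,0.09)$. Therefore, for some $j$, we have $\Phi=\varphi_j$ and $(q,z)\in\Pi_j$, where $\Pi_j$ is the convex hull of the points listed for $j$ in the table below.

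We show that $\varphi_j$ is good at such points. Let $\kappa$ be the coefficient of $q$ in $g_j$. The function $w:=w_1$ is affine in $(q,z)$; for $j=1,2,3$ it equals
\[
0.1+1.32q+2.7z,\qquad-0.74+2.32q+7.02z,\qquad-4.65+6.57q+32.52z.
\]
The table shows that $0<w\le1.92$ and $\kappa d\le0.657$ on $\Pi_j$. So $w_0=\frac12(3-w-\kappa d)$ and $w_2=\frac12(3-w+\kappa d)$ are positive. It suffices to prove
\[
pw_0+rw_2=\tfrac12\bigl((1-q)(3-w)-\kappa z\bigr)\ge\bigl(\sqrt{1.92}-\sqrt{qw}\bigr)^2,
\]
which rearranges to
\begin{equation}\label{eq:check}
S:=3q+w+qw+\kappa z+0.84\le\sqrt{30.72\,qw}.
\end{equation}
The function $t=\sqrt{qw}$ is concave on $\Pi_j$, and $t^2-\sqrt{30.72}\,t$ is convex and decreasing for $t\le\sqrt{1.92}$. Hence $S-\sqrt{30.72\,qw}$ is convex on $\Pi_j$, and we need only check \eqref{eq:check} at the listed points. The zeros in the last column are exact, and its other entries are rounded down.
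\[
\begin{array}{c|l|l|l|l}
j&(q,z)&w&S&30.72\,qw-S^2\\\hline
1&(0.68,0)&0.9976&4.555968&0.082\\
&(0.62,0.09)&1.1614&4.700268&0.027\\
&(2/3,1/9)&1.28&5.12&0\\
&(0.75,0.0625)&1.25875&5.3753125&0.107\\
&(0.84,0)&1.2088&5.584192&0.009\\\hline
2&(0.84,0)&1.2088&5.584192&0.009\\
&(0.75,0.0625)&1.43875&5.7528125&0.053\\
&(0.9,0.01)&1.4182&6.25778&0.050\\
&(0.92,0)&1.3944&6.277248&0.005\\\hline
3&(0.92,0)&1.3944&6.277248&0.005\\
&(0.9,0.01)&1.5882&6.62328&0.042\\
&(1,0)&1.92&7.68&0
\end{array}
\]
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Radius, Mean Distance and Other Forbidden Subgraphs}\label{sec:other}

The \emph{mean distance} of a graph is the average distance over all pairs of distinct vertices. The optimal coefficients of $n/\delta$ for radius and mean distance are known for unrestricted graphs and for triangle-free graphs~\cite{EPPT,KW,DE}. We now show that $c_k$ determines both of them for every $k$.

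\begin{theorem}\label{thm:mean}
For $k\ge2$, every connected $K_{k+1}$-free graph $G$ has
\[
\text{radius}\le\frac{c_k}2\cdot\frac n\delta+O\bigl((n/\delta)^{2/3}\bigr),\qquad
\text{mean distance}\le\frac{c_k}3\cdot\frac n\delta+O\bigl((n/\delta)^{2/3}\bigr).
\]
The implied constants are absolute, and both leading coefficients are best possible.
\end{theorem}

We need a local form of the diameter bound, which surgery provides.

\begin{lemma}\label{lem:tube}
Let $P$ be a shortest path in $G$ with $L\ge2$ vertices, and let $R\ge1$ be an integer. Then at least $L\delta/(c_k(1+6/R))$ vertices lie within distance $R$ of $P$.
\end{lemma}
\begin{proof}
Let $N_j$ be the set of vertices within distance $j$ of $P$. Choose $0\le j<R$ such that $S=N_{j+1}\setminus N_j$ has size at most $|N_R|/R$. Let $V_i$ be the distance classes in $G$ from one end of $P$. Since $G[N_j]$ is connected, the nonempty sets $V_i\cap N_j$ form a layering of it with at least $L$ levels. Its degrees in level $i$ are at least $\delta-s_i$, where $s_i=|S\cap(V_{i-1}\cup V_i\cup V_{i+1})|$.

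Apply Lemma~\ref{lem:surgery}. In the new graph, for each $i$ there are two vertices such that every vertex of level $i$ is adjacent to one of them: take them from different parts of a multipartite graph on two levels. Add $s_i$ twins of each. We obtain a connected $k$-colorable graph with minimum degree at least $\delta$, diameter at least $L-1$, and at most $|N_j|+6|S|\le(1+6/R)|N_R|$ vertices. Now use the definition of $c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We use a packing argument in the style of~\cite{DE}. Let $R=\lceil(n/\delta)^{1/3}\rceil$, $\Lambda=R^2+2R$ and $b=R^2\delta/(c_k(1+6/R))$. Then $\Lambda n/b=c_kn/\delta+O(R^2)$.

Grow a tree $T$ in $G$ from a single vertex. As long as some vertex is at distance $\Lambda$ from $T$, add a shortest path from $T$ to it, and call this path a \emph{segment}. Assign to the segment all vertices within distance $R$ of its last $R^2$ vertices. There are at least $b$ of them by Lemma~\ref{lem:tube}. None was assigned before, since all are at distance more than $R$ from the previous tree. So we stop with at most $n/b$ segments, and every vertex is then within distance $\Lambda$ of $T$. As $T$ has at most $\Lambda n/b$ edges, the radius of $G$ is at most $\Lambda n/(2b)+\Lambda+1$.

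For the mean distance we may assume there is a segment, since otherwise $D\le2\Lambda$. Assign each remaining vertex to a nearest segment. Form a tree on the segments by joining each one after the first to an earlier segment containing its initial vertex. If the segments of $x$ and $y$ are at distance $h(x,y)$ in this tree, then $\operatorname{dist}(x,y)\le(h(x,y)+3)\Lambda$. At least $b(h(x,y)-1)$ vertices are assigned to segments strictly between these two. Among any three vertices at most one is between the other two in this sense (compare~\cite{DG}), so
\[
b\sum_{\{x,y\}}\bigl(h(x,y)-1\bigr)\le\binom n3.
\]
Hence the mean distance is at most $\Lambda n/(3b)+4\Lambda$.

Finally, a chain of $N$ copies of a graph of diameter $D$ has radius at least $(N/2-O(1))(D+1)$ and mean distance at least $(N/3-O(1))(D+1)$. Taking $(D+1)\delta/n$ close to $c_k$ and $N$ large shows that the coefficients are best possible.
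\end{proof}

For large minimum degree, we can also forbid any fixed graph $H$ in place of a clique. Let $c(H)$ be the limit, as $\delta_0\to\infty$, of the supremum of $(D+1)\delta/n$ over connected $H$-free graphs with $\delta\ge\delta_0$.

\begin{theorem}
If $\chi(H)=k+1\ge3$, then $c_k\le c(H)\le c_{k+4}$. In particular, $c(H)=3-(\lambda+o(1))/\chi(H)$ as $\chi(H)\to\infty$.
\end{theorem}
\begin{proof}
Blow-ups of $k$-colorable graphs are $H$-free, so Theorem~\ref{thm:color} gives the lower bound. For the upper bound we may add edges to make $H$ connected without changing $\chi(H)$. Fix $0<\varepsilon<1$. Erd\H{o}s, Frankl \& R\"odl~\cite{EFR} proved that, for large $m$, an $H$-free graph on at most $m$ vertices can be made $K_{k+1}$-free by deleting at most $\varepsilon^3m^2/2$ edges.

Let $G$ be connected and $H$-free with $\delta$ large. Define the periodic sequence $a_i=|V_i|/\delta$ as in Proposition~\ref{prop:profile}, with excesses $e_i$. Apply the quoted result to the graph on $V_i\cup V_{i+1}$ with $m=\delta m_i$, where $m_i=a_i+a_{i+1}+1$. At most $\varepsilon^2m$ vertices lose more than $\varepsilon m$ edges. Applying Fact~\ref{fact:cw} to the complement on the other vertices gives
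\[
\frac{a_i}{e_i+\varepsilon m_i}+\frac{a_{i+1}}{e_{i+1}+\varepsilon m_i}\le k+\frac{\varepsilon^2m}{\varepsilon m}\le k+1.
\]
Put $a_i'=a_i+\varepsilon(a_i+1)$. Its excesses satisfy $e_i'\ge e_i+\varepsilon\max(m_{i-1},m_i)$, and $a_i'/e_i'\le a_i/e_i'+1$. So $(a_i')$ is a $(k+3)$-profile, and Proposition~\ref{prop:profile} gives $(1+\varepsilon)\bar a+\varepsilon\ge1/c_{k+4}$. Since $\bar a=n/((D+1)\delta)$, letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Conclusion}

The proofs rest on two facts: a forbidden clique restricts the level sizes exactly as a bound on the chromatic number does, and for large $k$ this restriction has a continuous limit. We have not found a closed form for $\lambda$, nor the individual values $c_k$ for $k\ge5$. It would be interesting to know whether an optimal tour is unique up to a shift in time, since this could lead to a description of all nearly extremal graphs.

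\begin{thebibliography}{99}
\bibitem{CJ} S.~Cambie and J.~Jooken. Sharp results for the Erd\H{o}s, Pach, Pollack and Tuza problem. arXiv:2502.08626, 2025.
\bibitem{Caro} Y.~Caro. New results on the independence number. Technical report, Tel Aviv University, 1979.
\bibitem{CC} H.~Chen and Y.~Chen. Counterexamples to two conjectures on the diameter of clique-free graphs. arXiv:2609.03346, 2026.
\bibitem{CDS} \'E.~Czabarka, P.~Dankelmann and L.~A.~Sz\'ekely. Diameter of 4-colourable graphs. \emph{European J. Combin.} 30 (2009), 1082--1089.
\bibitem{CSS1} \'E.~Czabarka, I.~Singgih and L.~A.~Sz\'ekely. Counterexamples to a conjecture of Erd\H{o}s, Pach, Pollack and Tuza. \emph{J. Combin. Theory Ser. B} 151 (2021), 38--45.
\bibitem{CSS2} \'E.~Czabarka, I.~Singgih and L.~A.~Sz\'ekely. On the maximum diameter of $k$-colorable graphs. \emph{Electron. J. Combin.} 28(3) (2021), P3.52.
\bibitem{CSmS} \'E.~Czabarka, S.~J.~Smith and L.~A.~Sz\'ekely. Maximum diameter of 3- and 4-colorable graphs. arXiv:2109.13887, 2021.
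\bibitem{DE} P.~Dankelmann and R.~Entringer. Average distance, minimum degree, and spanning trees. \emph{J. Graph Theory} 33 (2000), 1--13.
\bibitem{DG} J.~K.~Doyle and J.~E.~Graver. Mean distance in a graph. \emph{Discrete Math.} 17 (1977), 147--154.
\bibitem{Erdos} P.~Erd\H{o}s. On the graph theorem of Tur\'an (in Hungarian). \emph{Mat. Lapok} 21 (1970), 249--251.
\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. \emph{Graphs Combin.} 2 (1986), 113--121.
\bibitem{EPPT} P.~Erd\H{o}s, J.~Pach, R.~Pollack and Z.~Tuza. Radius, diameter, and minimum degree. \emph{J. Combin. Theory Ser. B} 47 (1989), 73--79.
\bibitem{FMP} R.~Fulek, F.~Mori\'c and D.~Pritchard. Diameter bounds for planar graphs. arXiv:1006.2493, 2010.
\bibitem{KW} M.~Kouider and P.~Winkler. Mean distance and minimum degree. \emph{J. Graph Theory} 25 (1997), 95--99.
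\bibitem{Wei} V.~K.~Wei. A lower bound on the stability number of a simple graph. Technical memorandum, Bell Laboratories, 1981.
\end{thebibliography}

\end{document}
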